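# Exact Shortest Path Forests in Programmable Matter with Holes via Forest Shortcuts

Claude

*Autonomous unpublished manuscript*

## Abstract

Reconfigurable circuits let the finite automata of the amoebot model solve many global problems in polylogarithmic time. For shortest paths, however, such a running time is known only when the structure has no holes, or very few. On general structures the known bounds grow linearly with the diameter or with the number of holes, and both can be $\Theta(n)$.

We give the first polylogarithmic-time shortest path algorithm for **arbitrary** amoebot structures. It computes an **exact** shortest path forest for any sets of sources and destinations, with high probability, using constant memory per amoebot.

The algorithm builds polylogarithmically many forests such that every distance is nearly attained by a walk made of few forest paths. These forests do not fit into the amoebots' memory. We recompute them when needed from a short log kept at a sparse set of amoebots.

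## 1 Introduction

This paper gives a polylogarithmic-time algorithm for the shortest path forest problem in the amoebot model with reconfigurable circuits, with no restriction on the shape of the structure.

Shortest paths are used in programmable matter to route moving particles and to distribute energy [13, 18]. Padalkin and Scheideler [18] compute them in polylogarithmic time in structures without holes. Their algorithms use the fact that, in such a structure, the maximal straight segments in each grid direction are arranged as a tree. Holes destroy this property, and the general case has remained open. Our approach uses only the planarity and the polynomial growth of the grid.

Sections 1.1 and 1.2 define the model and the problem, Section 1.3 states our results, and Section 1.4 discusses earlier work. Section 2 sets up the basic operations, Section 3 constructs the forests, and Section 4 derives exact distances from them. The appendices prove the supporting lemmas.

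### 1.1 Amoebots and Reconfigurable Circuits: A Brief Summary

An *amoebot structure* [4] is a connected induced subgraph $G=(V,E)$ of the triangular grid, with $n$ vertices. A *hole* is a finite component of the unoccupied part of the grid. Every vertex runs the same randomized finite automaton in synchronous rounds. Vertices have no identifiers, do not know $n$, and in this paper never move.

In the *reconfigurable circuit* extension [7], each edge carries a constant number of wires. In every round, each vertex partitions its incident wires into groups and joins the wires of each group. The resulting connected sets of wires are the *circuits*. A vertex may beep on any of its groups, and for each group it learns whether anyone beeped on that circuit.

"With high probability" (w.h.p.) means with probability at least $1-n^{-C}$ for any desired constant $C$. We call a procedure *fast* if it takes $\log^{O(1)}n$ rounds.

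### 1.2 The Shortest Path Forest Problem

We view each edge as two opposite arcs. Each arc has a length $\lambda(u,v)\in\{1,\dots,\kappa\}$ known to its endpoints, where $\kappa$ is a constant. The problem of [18] is the case $\kappa=1$.

**Definition (Shortest path forest).** Given nonempty sets $S$ of sources and $X$ of destinations, compute vertex-disjoint trees rooted at the sources such that:

- the trees cover $X$, and all their leaves are in $S\cup X$;
- the tree path to each covered vertex $v$ has length $d_\lambda(S,v)$.

Each covered vertex outside $S$ must know its parent.

There are two difficulties. A beep crosses a circuit at once but says nothing about its length, so long-range relaxation is useful only along paths already known to be nearly shortest. Also, a vertex cannot store even one distance label.

### 1.3 Our Results

**Theorem 1.** *There is an amoebot algorithm, with a constant number of states per vertex and wires per edge, that w.h.p. computes a shortest path forest in $\log^{O(1)}n$ rounds, for every structure and all sets $S$ and $X$.*

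Taking $X=V$ and summing lengths along the forest (Lemma 3) gives the distances themselves.

**Corollary 2.** *In $\log^{O(1)}n$ rounds, w.h.p., every vertex $v$ can be given $d_\lambda(S,v)$ one bit at a time.*

The exponent of the logarithm is a large absolute constant that we have not optimized. On structures without holes, the algorithms of [18] are faster.

### 1.4 Related Work

With circuits, polylogarithmic-time algorithms are known for leader election and compass alignment [7], spanning trees [19], and, on general graphs, minimum spanning trees and spanners [6]. For hole-free structures, [18] computes a shortest path tree in $O(\log n)$ rounds and a forest with $k\ge2$ sources in $O(\log n\log^2k)$ rounds. For structures with $H$ holes, Hillebrandt et al. [10] report a bound of $O(H\log^3n)$ for that approach. They also give a fast decomposition into $O(H)$ geodesically convex regions. The only other bound we know for the general case is that of a wavefront search, which is linear in the diameter.

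Fast algorithms exist in stronger models. Klein and Subramanian [11] compute exact planar distances in polylogarithmic time on a PRAM, using shared memory. Recent CONGEST algorithms for planar networks of diameter $D$ [14, 22] take $\tilde O(D)$ rounds and keep distances to $\tilde O(D)$ separator vertices. The minor-aggregation algorithm of [20] takes polylogarithmically many rounds, but it is approximate and needs polylogarithmic memory at each vertex.

We adapt several known techniques.

- Separators made of short directed paths are due to Thorup [25], building on [15]. Constructing shortcuts one distance scale at a time is standard for hopsets [3].
- Our clustering uses the random shifts of Miller, Peng and Xu [17] with a margin rule as in [5]. As in Haeupler and Li [9], the shifts are geometric and each clustering step is simulated by long-range communication.
- The binary search in Section 3.1 is related to [25] and to offline incremental shortest paths [8, 16].
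- The passage from approximate to exact distances follows [12, 21, 2].
- Pooling finite automata into registers goes back to Stout [24].

We prove the versions that we need. The new ingredients are a construction in which every shortcut is a forest of the structure itself, and a way to use these forests without storing them.

## 2 Computing with Constant Memory

Running a wavefront search for a constant number of rounds solves all instances below any fixed size, so we assume that $n$ is large. We use the following published procedures.

- W.h.p., a leader and a common compass and chirality can be chosen in $O(\log n)$ rounds [7], and a spanning tree can be found in $O(\log^2n)$ rounds [19].
- *Root-and-prune* [18]: given a tree, a root and a marked set, $O(\log n)$ rounds suffice to find all ancestors of marked vertices, together with their parents.

The Euler tour of the spanning tree serves as the tape of a Turing machine, the *controller*. It keeps all loop counters and broadcasts instructions on a global circuit.

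We call the $O(1)$ bits of a vertex its *flags*. A subgraph or a rooted forest can be held in flags. An assignment of $O(\log n)$-bit values, possibly $\infty$, to vertices or half-edges is *available* if, for any $j$ chosen by the controller, a fast procedure delivers bit $j$ of every value to its vertex.

**Lemma 3 (Appendix A).** *Suppose the edges of a rooted forest, or the steps of an Euler tour of each tree, carry bounded integers. Then the sums from the root are available. Also, given available values, all components of a subgraph can mark their minima fast.*

In particular, the controller can learn $n$. Let $N$ be the least power of two with $N\ge n^2$, and put
$$L=\log_2N,\qquad Q=2^{11}L^3,\qquad \beta=25Q,\qquad h=2\beta+3 .$$

**Lemma 4 (Appendix A).** *For any polylogarithmic $M$, a fast procedure chooses a set $Z$ of* terminals *such that every component of $G-Z$ has diameter $O(M\log n)$ and every terminal has $M$ bits of private memory. Afterwards, every* local function *is available and can be written into flags or terminal memory.*

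Here a local function is a polynomial-time function of the radius-$O(M\log n)$ neighborhood of a vertex. It may read flags, terminal memories, $O(1)$ available values and the controller's parameters. We fix $M$ in Section 4.2.

A walk is *local* if it has no terminal except possibly at its ends. Shortest local walks can be computed by local functions. A *directed forest* is a rooted forest in $G$ whose arcs all point away from the roots, or all toward them. Let $\mathcal F$ be a family of directed forests.

**Definition (Hops).** A *hop* is a walk between terminals that is local or is a directed path in a member of $\mathcal F$. A walk is a *$k$-walk* if its part between its first and last visits to $Z$ splits into at most $k$ hops. A walk that visits $Z$ at most once is a $0$-walk.

The following facts are immediate.

- **(H1)** Every subwalk of a $k$-walk is a $k$-walk.
- **(H2)** A $k$-walk followed by a $k'$-walk is a $(k+k'+1)$-walk.
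- **(H3)** Single arcs and directed paths in members of $\mathcal F$ are $1$-walks.

Throughout, the flags hold a *cost* $c(u,v)\in\{0,\dots,2\kappa\}$ for each arc. Lengths will be either a multiple of $c$ or $w=Nc+1$. Let $A$ be a set of arcs; its *components* are those of the underlying undirected graph. We use two operations, and both allow walks with no arcs.

> **`Relax`.** Every terminal $t$ has a label $x(t)$ and a color. It learns the minimum of $x(t')+\mathrm{length}(P)$ over all $h$-walks $P$ in $A$ from a terminal $t'$ to $t$ on which every terminal has the color of $t$.
>
> **`Search`.** Labels $x$ are available at all vertices. The output at $v$ is the minimum of $x(u)+\mathrm{length}(P)$ over all vertices $u$ and all $h$-walks $P$ in $A$ from $u$ to $v$.

**Lemma 5 (Appendix B.1).** *The variant of `Relax` in which $P$ must be a directed path of one forest held in the flags is fast.*

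**Lemma 6.** *If a fast procedure can write the members of $\mathcal F$ into the flags one after another, then `Relax` is fast. The output of `Search` is available after one call to `Relax`.*

*Proof.* For `Relax`, run $h$ synchronous Bellman–Ford iterations on the terminals. In each iteration, handle local hops by a local function and each forest by Lemma 5.

For `Search`, label each terminal with the best value over walks whose only visit to $Z$ is their last vertex, and call `Relax` with a single color. The part of a walk after its last terminal is local, and so is a walk that avoids $Z$. The output is therefore a local function. ∎

Section 4.2 establishes the hypothesis of Lemma 6. Both operations also work with all arcs reversed.

## 3 Distance-Preserving Forests

In this section lengths are $w=Nc+1$, so they are positive. We build a family $\mathcal F$ in which $\beta$-walks nearly attain all distances. The main step replaces $h$-walks by $\beta$-walks that are only slightly longer. To *emit* a forest means to write it into the flags, where it may then be overwritten.

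### 3.1 Walks That Leave a Directed Path

Let $\ell$ be a length bound and let $\eta=\ell/Q$. The *thresholds* are $0,\eta,2\eta,\dots,3\ell$. Suppose each component of $A$ has at most one designated directed path in $A$, of length at most $\ell$. Let $C$ be the union of these paths.

For $z\in C$, the *offset* $o(z)$ is the length of its path up to $z$. The *date* of $z$ is the number of vertices from $z$ to the end of its path, inclusive. Thus later vertices have smaller dates. Both quantities are available by Lemma 3.

Each terminal $t$ keeps a list of *records* $(i,x)$, initially empty. For $0\le i\le N$, let $g_t(i)$ be the least $x$ among its records $(i',x)$ with $i'\le i$. For any vertex $v$, let $f_v(i)$ be the minimum of

- $g_t(i)+w(P)$ over terminals $t$ and local walks $P$ in $A$ from $t$ to $v$, and
- $o(z)+w(P)$ over $z\in C$ of date at most $i$ and local walks $P$ in $A$ from $z$ to $v$.

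Empty minima are $\infty$. Both $f$ and $g$ are local functions. They are nonincreasing in $i$, they are infinite at $i=0$, and they never increase when records are added.

> **Algorithm `Fan`$(A,C,\ell)$**
>
> 1. For $k=L,\dots,0$, and for each threshold $\tau$ in increasing order, perform *step $(k,\tau)$*:
>    - (a) Each terminal $t$ picks a color $m_t$. If $k=L$, then $m_t=N$. Otherwise $m_t$ is the odd multiple of $2^k$ with $g_t(m_t+2^k)\le\tau<g_t(m_t-2^k)$, or $2^k$ if there is none.
>    - (b) Run `Relax` in $A$ with colors $m_t$ and labels $f_t(m_t)$.
>    - (c) Each terminal $t$ adds the record $(m_t,y_t)$, where $y_t$ is its output.
> 2. Emit $C$ and all the forests $F_{k,\tau}$ defined below.

The odd multiple in (a) is unique when it exists, because $g_t$ is monotone.

### 3.2 Correctness

**Lemma 7.** *Let $P$ be an $h$-walk in $A$ of length at most $\ell$ from $z\in C$ to $v$, and let $i\le N$ be at least the date of $z$. At the end of `Fan`,*
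$$f_v(i)\le o(z)+w(P)+L\eta .$$

*Proof.* For a visit $y$ of $P$ to a terminal, let $p(y)$ be $o(z)$ plus the length of $P$ up to $y$. We show by downward induction on $k$ that, after iteration $k$ of the outer loop,
$$g_y(i)\le p(y)+(L-k)\eta \tag{1}$$
for all such visits and all admissible $i$ divisible by $2^k$. The case $k=0$ proves the lemma, because the part of $P$ after its last terminal is local. If $P$ has no terminal, then $P$ itself is local.

For $k=L$ we have $i=N$, and all terminals have the same color. The first terminal visit $y$ satisfies $f_y(N)\le p(y)$. Hence `Relax` gives (1), by (H1).

Let $k<L$. Even multiples of $2^k$ are covered by the induction hypothesis, so let $i$ be an odd multiple. Put $e=(L-k-1)\eta$, and let $\tau(y)$ be $p(y)+e$ rounded up to a multiple of $\eta$. This is a threshold, since $p(y)\le2\ell$ and $L\eta\le\ell$. It is nondecreasing along $P$.

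By induction, $g_y(i+2^k)\le\tau(y)$. So at the start of step $(k,\tau(y))$ one of two cases holds:

- $g_y(i-2^k)\le\tau(y)$. We call $y$ *early*. It already satisfies $g_y(i)\le p(y)+e+\eta$, which is (1).
- $y$ picks the color $i$.

We show by induction along $P$ that $y$ satisfies (1) at the end of step $(k,\tau(y))$. Suppose $y$ is not early. Take the maximal run of consecutive terminal visits that ends at $y$ and consists of visits that are not early and have threshold $\tau(y)$. Let $y'$ be its first visit.

The terminal visit before $y'$, if there is one, is early or has a smaller threshold. In both cases it satisfies (1) at the start of the step. Therefore $f_{y'}(i)\le p(y')+e+\eta$ at that time. If $y'$ is the first terminal visit, the same bound follows from the local walk from $z$.

The subwalk from $y'$ to $y$ is an $h$-walk whose terminals all have color $i$. So `Relax` gives (1) at $y$. ∎

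Call $v$ an *origin for $i$* if $v\in C$, its date is at most $i$, and $f_v(i)=o(v)$.

**Lemma 8.** *At all times, if $f_v(i)<\infty$, then $v$ is an origin for $i$ or some arc $(u,v)\in A$ satisfies $f_u(i)+w(u,v)\le f_v(i)$.*

*Proof.* We use induction on the steps. If $f_v(i)$ is attained by a local walk with at least one arc, take its last arc. If it is attained by the empty walk at a vertex of $C$ with value $o(v)$, then $v$ is an origin.

Otherwise $f_v(i)=x$ for a record $(i',x)$ at $v$ with $i'\le i$. Let $f^-$ denote $f$ just before the step that created this record. Then $x=f^-_t(i')+w(P)$ for a walk $P$ from a terminal $t$ to $v$ that was allowed in that call to `Relax`.

If $P$ has no arcs, apply the induction hypothesis to $f^-_v(i')$ and use $f_u(i)\le f^-_u(i')$. Otherwise, let $t'$ be the last terminal visit before the end of $P$. In the same step, $t'$ received a record $(i',x')$ with $x'$ at most $f_t^-(i')$ plus the length of $P$ up to $t'$. The rest of $P$ is local, so its last arc has the required property. ∎

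We now define the emitted forests, using the final $f$. If $f_v(i)<\infty$ and $v$ is not an origin for $i$, let $\pi(v,i)$ be the first neighbor $u$, in compass order, given by Lemma 8.

For a pair $(k,\tau)$, let $b(v)$ be the least multiple $i\le N$ of $2^k$ with $f_v(i)\le\tau$, if there is one. Put
$$F_{k,\tau}=\{(u,v): u=\pi(v,b(v))\text{ and }b(u)=b(v)\}.$$
Every vertex has at most one entering arc. Along each arc, $b$ is constant and $f_{\cdot}(b)$ strictly increases. So $F_{k,\tau}$ is a directed forest, and it is given by a local function.

**Lemma 9.** *For $P$ as in Lemma 7, there is a walk from $z$ to $v$ of length at most $w(P)+2L\eta$ that is a concatenation of at most $6Q+2L+2$ single arcs and directed paths of emitted forests.*

*Proof.* We trace the walk backward. Start at $y=v$, with $i$ equal to the date of $z$. In state $(y,i)$, let $2^k$ be the largest power of two dividing $i$, and let $\tau$ be $f_y(i)$ rounded up to a multiple of $\eta$. Apply the first rule that fits:

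1. If $f_y(i-2^k)\le\tau$, *switch* from $i$ to $i-2^k$.
2. If $y$ is an origin for $i$, stop.
3. *Move* from $y$ to $\pi(y,i)$.

Initially $\tau\le3\ell$, by Lemma 7. A switch keeps $\tau$, keeps $i$ positive, and raises $f_y(i)$ by at most $\eta$. It also clears a bit of $i$, so there are at most $L$ switches. A move lowers $f_y(i)$ by at least the length of the arc.

The process therefore stops at an origin $z'$. The traced walk $P'$ from $z'$ to $v$ satisfies
$$o(z')+w(P')\le o(z)+w(P)+2L\eta .$$
The vertex $z'$ lies in the component of $z$, and its date is at most that of $z$. So $C$ leads from $z$ to $z'$, with length $o(z')-o(z)$. Prepending this path gives the length bound.

Consider a move from $y$ to $u$ with parameters $(k,\tau)$. Rule 1 failed at $y$, so $b(y)=i$. Unless $\tau$ drops or a switch occurs at $u$, we also have $b(u)=i$, and the arc lies in $F_{k,\tau}$. There are thus at most $q=3Q+L$ exceptional arcs, and $(k,\tau)$ is constant between them. Counting the path in $C$, the walk has at most $2q+2$ pieces. ∎

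### 3.3 Shortening All Walks

To apply `Fan`, we need a few directed paths per component that together meet every relevant walk. A *root path* is the tree path between a vertex and its root.

**Lemma 10 (Appendix C).** *A fast randomized procedure `Cluster`$(\ell)$, making $O(L^2)$ calls to `Search`, outputs an arc set $A$ and a rooted spanning tree of each of its components, with the following properties.*

1. *Every tree vertex has an available* index *in $\{0,\dots,2L+2\}$. On any root path, the vertices of one index are consecutive and form a directed path in $A$ of length at most $\ell$.*
2. *Every fixed $h$-walk of length at most $\ell$ that visits a terminal lies in $A$ with probability at least $1/64$.*

*Its only randomness is one integer in $\{0,\dots,L\}$ per terminal.*

**Lemma 11 (Appendix B.2).** *Given this output, there is a fast deterministic process with $L$ stages and the following behavior. In each stage, every component of the remaining part of $A$ selects at most $28$ of its vertices, and the root paths of all selected vertices are deleted. At the end, no arc of $A$ remains.*

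> **Algorithm `Shorten`$(\ell)$**
>
> Repeat $c_0L$ times, for a large constant $c_0$:
> 1. Run `Cluster`$(\ell)$.
> 2. Run the process of Lemma 11. Before the deletions of each stage, do the following for every $p\le28$ and every index $r$.
>    - (a) In each component, designate the path formed by the remaining vertices of index $r$ on the root path of its $p$-th selected vertex.
>    - (b) Run `Fan` on the remaining part of $A$ with these paths. Run it again with all arcs reversed.

The deleted set is closed under taking ancestors. So the remaining part of a root path is a path inside a single component, and the input to `Fan` is valid.

**Lemma 12.** *Fix an $h$-walk $W$ of length at most $\ell$. After the forests emitted by `Shorten`$(\ell)$ are added to $\mathcal F$, w.h.p. some $\beta$-walk with the same ends has length at most $w(W)+4L\ell/Q$.*

*Proof.* We may assume that $W$ is not already a $\beta$-walk. Then it has an arc and visits a terminal. With probability at least $1-(63/64)^{c_0L}$, it lies in $A$ in some repetition.

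In that repetition, consider the first stage that deletes a vertex $z$ of $W$. During this stage all of $W$ is still present, and $z$ lies on a designated path for some $p$ and $r$. Apply Lemma 9 to the part of $W$ after $z$, and its reversed version to the part before $z$.

The combined walk has length at most $w(W)+4L\eta$ and at most $12Q+4L+4$ pieces. By (H2) and (H3), it needs at most $24Q+8L+7\le\beta$ hops. ∎

### 3.4 Algorithm Main Loop

> **Algorithm `BuildForests`**
>
> Set $\mathcal F=\emptyset$. For $s=1,\dots,2L$, run `Shorten`$(2^{s+1})$ and then add the emitted forests to $\mathcal F$.

**Lemma 13.** *Let $\varepsilon=1/(16L)$. W.h.p., after `BuildForests`, for all vertices $u$ and $v$ some $\beta$-walk $P$ from $u$ to $v$ has $c(P)\le(1+\varepsilon)\,d_c(u,v)$.*

*Proof.* Let $e_s=8Ls2^s/Q$. We claim that after iteration $s$, every pair with $d_w(u,v)\le2^s$ is joined by a $\beta$-walk of length at most $d_w(u,v)+e_s$. For $s=0$, a shortest path has at most one arc.

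For $s\ge1$, we may assume $d_w(u,v)>2^{s-1}$. Split a shortest path into a prefix, one arc and a suffix, where the prefix and the suffix each have length at most $2^{s-1}$. Replace these two parts using the induction hypothesis.

By (H2) and (H3), the result is an $h$-walk. Its length is at most $d_w(u,v)+2e_{s-1}\le2^{s+1}$, and it is fixed before the random choices of iteration $s$. Lemma 12 and a union bound over all pairs prove the claim, since $2e_{s-1}+8L2^s/Q=e_s$.

For all pairs, $d_w\le Nd_c+n\le N^2$. If $2^{s-1}<d_w\le2^s$, then $e_s\le d_w/(64L)$. So some $\beta$-walk $P$ satisfies
$$c(P)\le \frac{w(P)}N\le\Big(1+\frac1{64L}\Big)\Big(d_c(u,v)+\frac1n\Big).$$
If $d_c(u,v)=0$, integrality gives $c(P)=0$. Otherwise $d_c(u,v)\ge1$, and the right side is at most $(1+\varepsilon)d_c(u,v)$ for large $n$. ∎

## 4 Solving the Shortest Path Forest Problem

### 4.1 Exact Distances

We maintain $c(u,v)=\lambda(u,v)+\varphi(u)-\varphi(v)\ge0$ for an integer potential $\varphi$ that vanishes on $S$. Only $c$ is stored. It fits in the flags because $c(u,v)+c(v,u)\le2\kappa$. Write
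$$\delta(v)=d_c(S,v)=d_\lambda(S,v)-\varphi(v),\qquad Y=Z\cup S,\qquad K=4L .$$

> **Algorithm `ShortestPathForest`**
>
> 1. Set $c=\lambda$. Repeat the following *phase* $L$ times.
>    - (a) Run `BuildForests`.
>    - (b) Set $x=0$ on $S$ and $x=KN$ on $Z\setminus S$. Outside $Y$, $x$ is always $\infty$.
>    - (c) For $\alpha=K,K+2,\dots,2K-2$, run `Search` on $G$ with labels $x$ and lengths $(\alpha+1)c$. Replace $x$ on $Y$ by the output.
>    - (d) Let $\psi(v)=\big\lceil \min_{u\in Y}\big(x(u)/(2K)+d_c(u,v)\big)\big\rceil$. Replace $c(u,v)$ by $c(u,v)+\psi(u)-\psi(v)$.
> 2. Every $v\notin S$ picks a parent $u$ with $c(u,v)=0$. Apply root-and-prune with marked set $X$.

Since $x$ stays $0$ on $S$, only terminals need to store labels.

**Lemma 14.** *Suppose that $\delta<N$ everywhere and that the conclusion of Lemma 13 holds in a phase. Then $\psi$ is a local function that vanishes on $S$, the new costs are nonnegative, and the phase at least halves $\delta$.*

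*Proof.* Write $d=d_c$. Call $x$ *$(\alpha,\gamma)$-smooth* if
$$x(v)\le x(u)+\alpha d(u,v)+\gamma\quad\text{for all }u,v\in Y .$$
Initially $x$ is $(K,KN)$-smooth. We show that one iteration of (c) turns an $(\alpha,\gamma)$-smooth $x$ into an $(\alpha+2,\gamma/2)$-smooth $y$.

Let $v,v'\in Y$, and let the walk attaining $y(v)$ start at $u\in Y$. Then
$$x(u)+(\alpha+1)d(u,v)\le y(v)\le x(v)\le x(u)+\alpha d(u,v)+\gamma ,$$
so $d(u,v)\le\gamma$. Using Lemma 13 and $\varepsilon(\alpha+1)\le1/2$, we get
$$y(v')\le x(u)+(\alpha+1)(1+\varepsilon)\big(d(u,v)+d(v,v')\big)\le y(v)+\frac\gamma2+(\alpha+2)\,d(v,v').$$

After the $2L$ iterations, $x$ is $(2K,K/N)$-smooth. By integrality it is $(2K,0)$-smooth. Hence the minimum in (d) is attained by a path that meets $Y$ only at its start. Such a path is local, so $\psi$ is a local function.

The inequality $x\ge K\delta$ holds initially. It is preserved because all lengths in (c) are at least $Kc$. It implies $\psi\ge\delta/2$.

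By its definition, $\psi$ vanishes on $S$ and satisfies $\psi(v)\le\psi(u)+c(u,v)$. So the new costs are nonnegative, and $\delta$ becomes $\delta-\psi\le\delta/2$. ∎

### 4.2 Recomputing the Forests

Call everything outside the body of `Relax` the *main program*. It uses $O(1)$ flags, and its available values are nested to constant depth. It never reads a forest that it has emitted: it depends on $\mathcal F$ only through the outputs of `Relax`.

**Lemma 15.** *With $M=O(L^{10})$, the whole algorithm is fast and uses $O(1)$ bits per vertex.*

*Proof.* Every terminal keeps a *log* of its random choices and of all its outputs from `Relax`.

There are $L$ phases, each with $2L$ calls to `Shorten`. Each such call has $O(L)$ repetitions of $L$ stages. Each stage makes $O(L)$ calls to `Fan`, and each of these makes $O(LQ)$ calls to `Relax`. Including the less numerous calls from `Cluster` and step 1(c), there are $O(L^9)$ calls in total.

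This count does not depend on $M$. All finite labels are polynomially bounded in $n$. So $M=O(L^{10})$ bits hold the log and a constant number of copies of a terminal's working data.

When `Relax` needs the members of $\mathcal F$, we run a second copy of the main program from its beginning, on separate flags and working memory. This copy reads its random choices and the outputs of `Relax` from the logs. Everything else is deterministic, so it repeats the original execution exactly. Whenever it emits a member of the current $\mathcal F$, which the controller recognizes from its loop counters, we pause it and apply Lemma 5.

All members of $\mathcal F$ were emitted before the current call, so the logs suffice. The second copy never executes the body of `Relax`, so no third copy is needed. It consists of polylogarithmically many fast steps. This proves the hypothesis of Lemma 6, and hence the lemma. ∎

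We can now prove the main result, restated here.

**Theorem 1.** *There is an amoebot algorithm, with a constant number of states per vertex and wires per edge, that w.h.p. computes a shortest path forest in $\log^{O(1)}n$ rounds, for every structure and all sets $S$ and $X$.*

*Proof.* W.h.p., the setup of Section 2 succeeds and Lemma 13 holds in every phase. Initially $\delta\le\kappa n<N$. By Lemma 14 and integrality, $\delta=0$ after $L$ phases. At that point
$$c(u,v)=\lambda(u,v)+d_\lambda(S,u)-d_\lambda(S,v).$$
So every $v\notin S$ has an entering arc of cost zero, and every such arc is the last arc of a shortest path from $S$. Since $\lambda>0$, the chosen parents form a forest rooted at $S$. Pruning makes it a shortest path forest for $X$. Lemma 15 bounds the time and the memory. ∎

## 5 Conclusion and Future Work

We have shown that finite automata with reconfigurable circuits compute exact shortest path forests in polylogarithmic time, however many holes the structure has.

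The exponent is far from practical, and it would be interesting to approach the $O(\log^3n)$ bound of the hole-free case. After the initial setup, randomness is used only in `Cluster`, which suggests looking for a deterministic algorithm when a leader is given. Finally, Lemma 4 uses the coordinates and the polynomial growth of the grid. We do not know whether constant memory suffices on all planar networks of bounded degree in the model of [6].

# Appendices

## A Sums, Minima and Local Computation

*Proof of Lemma 3.* We first count marked edges on root paths, using the PASC procedure [7, 18]. Run two wires along each tree and cross them at every marked edge. The root beeps on the first wire, and each vertex learns the parity of the number of marks on its root path. Then erase each mark at which this count, including the mark itself, is odd.

After $j$ repetitions, the marks left on a root path are those whose original ordinal is divisible by $2^j$. The next parity is therefore bit $j$ of the original count.

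A sum of bounded integers is a fixed linear combination of such counts. It can be evaluated from the lowest bit upward with a bounded carry. An Euler tour is a path that uses every vertex and edge $O(1)$ times, so the same method applies.

For minima, each component forms a circuit and scans the bits from the highest down. Candidates with bit $0$ beep, and candidates with bit $1$ withdraw if they hear a beep. All vertices of the component hear the bits of the minimum. ∎

In particular, grid coordinates relative to the leader are available. They serve as identifiers.

*Proof of Lemma 4.* Let $R$ be polylogarithmic. A *sweep* processes the vertices in a fixed order. Processing $v$ reads its radius-$R$ ball and rewrites flags in that ball by a polynomial-time rule. Available values read by the rule must not depend on the flags being rewritten, which we ensure by writing to a fresh copy.

We first show that a sweep is fast. A ball has $O(R^2)$ vertices, so the rule needs polylogarithmic time and space. Let $B$ be a sufficiently large polylogarithmic power of two. The controller goes through the $B^2$ classes of coordinates modulo $B$.

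Vertices of one class are at distance at least $B$ from each other. Each floods a breadth-first tree to depth $\lfloor B/3\rfloor$. These trees are disjoint, and each has at least $B/3$ vertices, so its Euler tour is a long enough private Turing tape. A token walks through the radius-$R$ ball and reports its shape and flags to the tape head over a circuit. At each vertex it pauses while the controller delivers the bits of the available values. The head evaluates the rule, and the token writes the result back.

We choose $Z$ by one sweep of ball carving [1]. If $v$ is still unassigned, let $B_r$ be its radius-$r$ ball in the subgraph induced by the unassigned vertices. Take the least $r$ with
$$|B_{r+1}\setminus B_r|\le|B_r|/M .$$
Then $(1+1/M)^r\le n$, so $r=O(M\log n)$. Make the vertices of $B_r$ nonterminals and those of $B_{r+1}\setminus B_r$ terminals. Each new terminal flags one edge into $B_r$.

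The carved balls are exactly the components of $G-Z$. Order the vertices of a ball, and the terminals pointing into it, lexicographically by position. The $j$-th terminal owns one flag at each vertex of the $j$-th group of $M$ vertices. The displayed inequality guarantees that there are enough groups.

This assignment can be determined within distance $O(M\log n)$. So sweeps with $R=O(M\log n)$ can access terminal memories and evaluate local functions. ∎

A sweep can also move one bit between the memory of a terminal and the terminal itself. Terminals can therefore exchange stored numbers over circuits and store coin tosses.

## B Tree Algorithms

### B.1 Relaxing Along a Forest

*Proof of Lemma 5.* Remove the arcs of the forest that are not in $A$. Each terminal sends its color down to the nearest terminals below it. A terminal that receives a color different from its own cuts its parent edge. The admissible paths are now exactly the directed paths between terminals in the remaining forest.

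By Lemma 3, each terminal $t$ learns the length $D(t)$ of its root path, measured in the direction of the forest. It also learns its *rank*, the number of terminals among its proper ancestors. Counting $t$ as its own ancestor and descendant, the required output is:

- $D(t)+\min(x(t')-D(t'))$ over terminal ancestors $t'$, if arcs point away from the roots;
- $-D(t)+\min(x(t')+D(t'))$ over terminal descendants $t'$, otherwise.

We compute these minima as in the prefix network of [23]. If bit $j$ of the rank of $t$ is $1$, let $p_j(t)$ be its nearest terminal ancestor whose rank has bit $j$ equal to $0$.

In stage $j$, every vertex joins the wires to its children. Every vertex other than a terminal with bit $j$ equal to $0$ also joins these to the wire to its parent. Each terminal $p$ with bit $0$ then has its own circuit to the terminals $t$ with $p_j(t)=p$.

Let $t'$ be a proper terminal ancestor of $t$, and let $j$ be the highest bit in which their ranks differ. Then $p_j(t)$ is $t'$ or a descendant of $t'$, and its rank agrees with that of $t'$ in all bits from $j$ up. By induction, $t'$ is reached from $t$ by maps $p_j$ with decreasing $j$.

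For ancestor minima, run the stages in increasing order, with each $p$ broadcasting its current minimum. For descendant minima, run them in decreasing order, with each $p$ collecting the minimum on its circuit. Values travel only between ancestors and descendants, and every required value arrives. ∎

### B.2 Separating by Root Paths

*Proof of Lemma 11.* Consider a component of $A$ as a plane undirected graph with its spanning tree. Number its half-edges in the order in which a tour around the tree meets them, starting at the root. The half-edge from a vertex to its parent is listed last in the subtree of that vertex. These *positions* lie in $[0,N)$ and are available by Lemma 3. They have two properties.

- The half-edges at the vertices of a full subtree occupy an interval.
- The position pairs of two non-tree edges do not interleave. Indeed, these edges are disjoint curves outside a thin neighborhood of the tree, and on the sphere that outside is a disk.

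Number the stages $j=L-1,\dots,0$. We maintain the following invariant: before stage $j$, the half-edges at the vertices of each remaining component lie in at most two dyadic intervals of length $2^{j+1}$.

They then lie in at most four dyadic intervals of length $2^j$. The component selects:

- its last half-edge in each such interval $J$;
- for each ordered pair $J\ne J'$, the first and last half-edge in $J$ among its non-tree edges between $J$ and $J'$.

This gives at most $4+24=28$ half-edges, and their vertices are the selected vertices. Selecting takes $O(1)$ minimum computations, and root-and-prune finds the root paths.

We check the invariant after the deletions. The survivors of the component form full subtrees. The interval of such a subtree contains no selected position. It therefore lies in a single $J$, since otherwise it would contain the last position of some $J$. So a new component that meets more than one interval has a non-tree edge between two intervals $J\ne J'$.

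Let $p_1,p_2\in J$ and $q_1,q_2\in J'$ be the positions selected for $(J,J')$ and $(J',J)$. That edge has both its positions in
$$I=(p_1,p_2)\cup(q_1,q_2).$$
The interval of each surviving subtree lies inside $I$ or is disjoint from it.

The edges at $p_1$ and $p_2$ end in $[q_1,q_2]$. Since edges do not interleave, a non-tree edge with one position in $(p_1,p_2)$ has its other position in $I$. The same holds for $(q_1,q_2)$. Hence the new component lies within $I\subseteq J\cup J'$, which proves the invariant.

In stage $0$ every remaining half-edge is selected, so no arc survives. ∎

## C Low-Diameter Decompositions

Define an undirected graph $\Gamma$ on $V$ in which $u$ and $v$ are adjacent if an $h$-walk of length at most $\ell$ leads from one to the other. By (H1), the vertices of such a walk form a clique in $\Gamma$. Two calls to `Search`, one of them reversed, find the $\Gamma$-neighborhood of any flagged set.

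> **Algorithm `Cluster`$(\ell)$**
>
> 1. Each terminal $t$ draws $\sigma_t$ with $\Pr[\sigma_t=j]=2^{-j-1}$ for $j\ge0$, and caps it at $L$. Put $a_t(v)=L-\sigma_t+d_\Gamma(t,v)$. We say that $t$ *wins $v$ by $m$* if $a_t(v)$ is finite and $a_{t'}(v)\ge a_t(v)+m$ for all terminals $t'\ne t$.
> 2. Keep $v$ if some $t$ wins it by $3$ and $a_t(v)\le L+1$. Let $A_0$ consist of the arcs of length at most $\ell$ between kept vertices.
> 3. Each component of $A_0$ that contains a terminal picks one with the largest $\sigma_t$ as its root, breaking ties by identifier. Let $U$ be the set of roots.
> 4. Repeat $2L+2$ times, reversing all arcs every second time:
>    - (a) Run `Search` in $A_0$ with labels $0$ on $U$ and $\infty$ elsewhere. Let $y$ be the output.
>    - (b) Every $v\notin U$ with $y(v)\le\ell$ joins $U$. Its parent is the first $u$ with $(u,v)\in A_0$ and $y(u)+w(u,v)\le y(v)$.
> 5. Output the trees and the set $A$ of arcs of $A_0$ with both ends in $U$.

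*Proof of Lemma 10.*

**Implementation of step 2.** For each bit position of the identifiers, split the terminals into two classes by that bit. Run one wave in $\Gamma$ per class, for times $0,\dots,L+3$, where $t$ starts at time $L-\sigma_t$. Discard $v$ if neither wave reaches it by time $L+1$, or if the two waves first reach it at most two time steps apart.

Any two terminals differ in some bit, so exactly the right vertices are kept. This takes $O(1)$ flags and $O(L^2)$ calls to `Search`.

**Property 1.** The parent in step 4 exists by (H1). Lengths are positive, so the parent pointers of one iteration lead back to the previous $U$, along a directed path of length at most $\ell$. Mark a tree edge if the parent joined $U$ before the iteration in which the child joined. Let the index of a vertex be the number of marks on its root path. This gives property 1. Each component of $A_0$ has at most one root, so the trees span the components of $A$.

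**Property 2.** Let $W$ be the walk, and let $z$ be a terminal on it. First ignore the cap. In any outcome of the shifts, add $5$ to the shift of the terminal that minimizes $a_t(z)$, with ties broken by identifier. That terminal now wins $z$ by $5$.

This map on outcomes is injective and multiplies probabilities by $2^{-5}$. So some terminal wins $z$ by $5$ with probability at least $1/32$. The cap changes the outcome with probability at most $n2^{-L}\le1/64$. It remains to show that $W$ lies in $A$ whenever some $t$ wins $z$ by $5$.

We have $a_t(z)\le a_z(z)\le L$. Hence a shortest path $t=y_0,\dots,y_q=z$ in $\Gamma$ has $q\le L$. By the triangle inequality, $t$ wins every $y_i$ by $5$. It therefore wins every $\Gamma$-neighbor of a $y_i$ by $3$, at time at most $L+1$. By the clique property, $A_0$ contains $W$ and the walks that witness the edges $y_iy_{i+1}$.

Two kept vertices that are adjacent in $\Gamma$ have the same winner, because one step changes $a_{t'}-a_t$ by at most $2$. Every arc of $A_0$ joins $\Gamma$-neighbors, so $t$ wins its whole component of $A_0$. Any other terminal $t'$ in that component satisfies
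$$L-\sigma_t\le a_t(t')<a_{t'}(t')=L-\sigma_{t'} .$$
Thus $t$ is the root.

By induction, $y_i\in U$ after $2i$ iterations of step 4. All of $W$ is in $U$ after $2q+2\le2L+2$ iterations, so $W$ lies in $A$. ∎
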